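\documentclass[12pt,english]{elsarticle}
\usepackage{bm,amsmath,amsthm,amssymb}
\usepackage[a4paper]{geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{assumption}[thm]{Assumption}
\newtheorem{defn}[thm]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\md}{\mathrm{d}}
\newcommand{\vd}{\,\md}
\newcommand{\me}{\mathrm{e}}
\newcommand{\pd}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\bn}{\bm{n}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\uv}{\underline{v}}
\newcommand{\tO}{\tilde{O}}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
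\DeclareMathOperator{\sign}{sign}

\begin{document}

\begin{frontmatter}

\title{Sharp interface limit of the Allen--Cahn equation\\
with transport noise in bounded domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Allen--Cahn equation with Stratonovich transport noise is considered
under the Neumann boundary condition. When the noise is tangent to the
boundary, the solutions are shown to converge almost surely, for all times
and past singularities, to the level-set solution of stochastic mean
curvature flow with right contact angle. This identifies the limit left
open by R\"oger and Weber. Well-posedness of the limit problem is also proved.
\end{abstract}

\end{frontmatter}

\section{Introduction}

Let $G\subset\R^n$, $n\ge2$, be a bounded smooth domain with inward unit
normal $\bn$, and let $w^1,w^2,\dots$ be independent Wiener processes. We
study the limit $\eps\to0$ in the stochastic Allen--Cahn equation
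\begin{equation}\label{eq:AC}
\begin{aligned}
&\md u^\eps=\bigl(\Delta u^\eps+\eps^{-2}f(u^\eps)\bigr)\vd t
 +\sigma^k\cdot Du^\eps\circ\md w^k_t\quad\text{in }G,\\
&\bn\cdot Du^\eps=0\ \text{ on }\pd G,\qquad u^\eps(0,\cdot)=u^\eps_0 .
\end{aligned}
\end{equation}
Here $f(u)=2u(1-u^2)$, the $\sigma^k(t,x)$ are vector fields, and the sum
runs over $k=0,1,2,\dots$ with $w^0_t=t$. The equation describes two phases
$u^\eps\approx\pm1$, separated by a layer of width $\eps$ and stirred by a
velocity field that is white in time. Formally, the layer shrinks to a
hypersurface which moves by its mean curvature, is carried by the noise, and
meets $\pd G$ orthogonally. The level-set form of this motion is
\begin{equation}\label{eq:MCF}
\begin{aligned}
&\md\Phi=\Bigl(\Delta\Phi-\frac{D^2\Phi\,D\Phi\cdot D\Phi}{|D\Phi|^2}\Bigr)\vd t
 +\sigma^k\cdot D\Phi\circ\md w^k_t\quad\text{in }G,\\
&\bn\cdot D\Phi=0\ \text{ on }\pd G,\qquad\Phi(0,\cdot)=\Phi_0 .
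\end{aligned}
\end{equation}

Our aim is to justify the passage from \eqref{eq:AC} to \eqref{eq:MCF}
globally in time. Without noise this is classical. Convergence to smooth
flows was proved in \cite{Chen,dMS}, and convergence past singularities in
\cite{ESS,BSS,BS}. The Neumann problem was treated in \cite{KKR} for convex
domains and in \cite{BDL} for general ones. With noise, the known convergence
theorems concern an additive forcing which is constant in space and is
mollified in time before $\eps$ is sent to zero. See Funaki \cite{Fun} and
Weber \cite{Web} for smooth flows, and Lions and Souganidis \cite{LS} for a
global result. Gassiat and Seeger \cite{GS} studied level-set equations with
spatially homogeneous noise and the Neumann condition in convex domains.

Mean curvature flow with transport noise goes back to Yip \cite{Yip}.
Equation \eqref{eq:AC} was introduced by R\"oger and Weber \cite{RW}, for
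noise supported away from $\pd G$, and theirs is the work closest to ours.
They constructed solutions by means of a stochastic flow, bounded the diffuse
surface energy uniformly in $\eps$, and deduced that the laws of $u^\eps$ are
tight and that every limit takes only the values $\pm1$. They did not
determine how the limit moves. Large deviations for fixed $\eps$ were later
obtained in \cite{HR}, and \cite{HRR} discusses the problem further. To our
knowledge the identification of the limit has remained open.

One would like to pass to coordinates that move with the noise and then quote
the deterministic theory. Two examples show why this is not enough.

\begin{example}\label{ex:profile}
On the real line take a single noise with $\sigma(x)=x$. Then
$v(t,x)=u^\eps(t,x\me^{-w_t})$ solves
$v_t=\me^{2w_t}v_{xx}+\eps^{-2}f(v)$. The usual ansatz $\tanh s$, with
$s=m(t)x/\eps$, leaves the residual
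\[
\eps^{-2}\sech^2s\,(\mu s+2\beta\tanh s),\qquad
\mu=\eps^2m'/m,\quad\beta=m^2\me^{2w}-1 .
\]
Curvature enters at order $\eps^{-1}$, so this residual is negligible only if
$\mu$ and $\beta$ are $o(\eps)$. That would force
$w_{t+\eps^2}-w_t=o(\eps)$ uniformly in $t$, which is almost surely false.
No choice of the width $\eps/m$ can follow the noise.
\end{example}

\begin{example}\label{ex:shear}
In the half plane $\{x^1>0\}$ take $\sigma(x)=(0,x^1)$. For
$v(t,x)=u^\eps(t,x^1,x^2-x^1w_t)$ the Neumann condition becomes
$v_{x^1}+w_tv_{x^2}=0$, and the same happens for \eqref{eq:MCF}. The
direction of the oblique derivative is now a Brownian path. The comparison
theorems for level-set equations in \cite{Bar,IS,BDL} do not cover boundary
operators so irregular in time.
\end{example}

Our only structural hypothesis is the compatibility condition that Du
\cite{Du} introduced for the $W^{2,p}$-theory of linear SPDEs (see also
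\cite{Du2}).

\begin{assumption}\label{ass:tan}
$\bn(x)\cdot\sigma^k(t,x)=0$ for all $x\in\pd G$, $t\ge0$ and $k\ge0$.
\end{assumption}

The method starts from the treatment of the model equation in \cite{Du}.
There, tangent noise is removed by a random translation which maps the half
space onto itself, and the remaining rough forcing is absorbed by an auxiliary
solution obtained through odd continuation. We use both steps. Tangency turns
\eqref{eq:AC} and \eqref{eq:MCF} into random PDEs in the fixed domain $G$. The
residual in Example~\ref{ex:profile} is odd across the interface, so it can be
absorbed by a corrector which solves a Dirichlet problem on a half line. This
corrector vanishes on the interface and does not displace it.

For Example~\ref{ex:shear} we prove a new comparison principle. In the test
function of Barles \cite{Bar} we mollify the oblique direction in time, at a
scale which depends on the \emph{angle} between $x-y$ and the boundary.
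L\'evy's modulus of continuity then leaves only a logarithmic loss. We recover
it with a time-dependent exponent, as is done for transport by log-Lipschitz
fields \cite{BC}. The final passage to the limit follows the geometric scheme
of \cite{BS,BDL}.

Section~\ref{sec:main} contains the definitions and the main results. The
limit problem is solved in Section~\ref{sec:level}, and the convergence is
proved in Section~\ref{sec:limit}.

\section{Notation and main results}\label{sec:main}

The processes $w^k$ are defined on a complete filtered probability space
$(\Omega,\mathcal F,\mathcal F_t,\mathbf P)$. We write $(\cdot,\cdot)$ for
the inner product of $L^2(G)$, $B_R(x)$ for open balls, and $|M|$ for the
operator norm of a matrix. Fix $\rho\in C_0^\infty(\R^n)$ which is positive
in $G$ and equals the signed distance to $\pd G$ near $\pd G$. Thus
$D\rho=\bn$ on $\pd G$.

\begin{assumption}\label{ass:smooth}
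The fields $\sigma^k$ are continuous on $[0,\infty)\times\bar G$ and smooth in
$x$, and $\sum_k\sup_{t\le T}\|\sigma^k(t,\cdot)\|^2_{C^m(\bar G)}<\infty$ for
all $m$ and $T$.
\end{assumption}

Put $\cT_ku=\sigma^k\cdot Du$. By Assumption~\ref{ass:tan} its adjoint is
$\cT_k^*\eta=-\dv(\sigma^k\eta)$, with no boundary term. Let
$u_0^\eps\in C(\bar G,[-1,1])$. A \emph{solution of \eqref{eq:AC}} is a
predictable process $u$ with $|u|\le1$ and $u(0)=u_0^\eps$, whose paths lie
in $C([0,T],L^2(G))\cap L^2((0,T),H^1(G))$ for all $T$, and which satisfies
\begin{equation}\label{eq:weak}
\md(u,\eta)=\Bigl[-(Du,D\eta)+\eps^{-2}(f(u),\eta)
+\frac12\sum_{k\ge1}(\cT_ku,\cT^*_k\eta)\Bigr]\vd t+(\cT_ku,\eta)\vd w^k_t
\end{equation}
for every $\eta\in C^\infty(\bar G)$.

As is customary for fully nonlinear equations with transport noise
\cite{CFO}, we interpret \eqref{eq:MCF} through a flow. Extend the $\sigma^k$
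to $\R^n$, keeping Assumption~\ref{ass:smooth} and with supports in a fixed
ball. Let $X_t(x)$ solve
\[
\md X_t=-\sigma^k(t,X_t)\circ\md w^k_t,\qquad X_0(x)=x,
\]
and put $X_t=X_0$ for $t<0$. By Lemma~\ref{lem:flow} below, each $X_t$ is a
diffeomorphism of $\bar G$. Define
\[
E=(DX_t)^{-1},\qquad a=EE^{\top},\qquad J=\det DX_t,\qquad
L\phi=J^{-1}\dv(JaD\phi).
\]
Then $L\phi=[\Delta(\phi\circ X_t^{-1})]\circ X_t$. Let $H[\phi]$ be the
transform, in the same sense, of the second-order operator in \eqref{eq:MCF}.
Where $D\phi\ne0$,
\begin{equation}\label{eq:HL}
H[\phi]=L\phi-\frac{aD\phi\cdot D\alpha}{2\alpha},\qquad
\alpha=aD\phi\cdot D\phi .
\end{equation}
By the chain rule, $H[\phi]=H(t,x,D\phi,D^2\phi)$ with
\begin{equation}\label{eq:H}
H(t,x,p,M)=\tr(S^{\top}MS)+b\cdot p,\qquad S=E\,\Pi,\quad
b^i=\tr\bigl(\Pi\,[D^2(X_t^{-1})^i]\circ X_t\bigr),
\end{equation}
where $\Pi$ is the orthogonal projection onto $(E^{\top}p)^\perp$. The
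functions $S$ and $b$ depend only on $(t,x,p/|p|)$. They are continuous, and
Lipschitz in $(x,p/|p|)$ locally uniformly in $t$. Finally, let $\gamma(t,x)$
be $aD\rho/(aD\rho\cdot D\rho)$ multiplied by a fixed smooth cut-off function
which equals one near $\pd G$. Then
\[
\gamma\cdot D\rho=1\quad\text{on }\pd G,
\]
and \eqref{eq:MCF} becomes, for $U(t,x)=\Phi(t,X_t(x))$,
\begin{equation}\label{eq:U}
U_t=H[U]\ \text{ in }G,\qquad\gamma\cdot DU=0\ \text{ on }\pd G .
\end{equation}

\begin{defn}\label{def:visc}
A bounded upper semicontinuous function $U$ on $[0,T)\times\bar G$ is a
\emph{subsolution} of \eqref{eq:U} if there is a constant $\Lambda$ with the
following property. Whenever $\phi\in C^2$ and $U-\phi$ has a local maximum at
$(t,x)\in(0,T)\times\bar G$, one of the following holds at this point:
\begin{enumerate}
\item[(a)] $D\phi\ne0$ and $\phi_t\le H[\phi]$;
\item[(b)] $D\phi=0$ and $\phi_t\le\Lambda|D^2\phi|$;
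\item[(c)] $x\in\pd G$ and $\gamma\cdot D\phi\ge0$.
\end{enumerate}
We call $V$ a \emph{supersolution} if $-V$ is a subsolution. A function
$\Phi\in C([0,\infty)\times\bar G)$ with $\Phi(0,\cdot)=\Phi_0$ is a
\emph{solution of \eqref{eq:MCF}} if $\Phi(t,X_t(x))$ is a subsolution and a
supersolution for every $T$.
\end{defn}

A viscosity subsolution in the usual sense \cite{CIL}, defined with the upper
envelope of $H$ at $p=0$, is a subsolution in this sense. The solution
constructed below is a viscosity solution in the usual sense, so the two
notions of solution agree.

\begin{thm}\label{thm:level}
Under Assumptions \ref{ass:tan} and \ref{ass:smooth} there is an event
$\Omega_0$ of probability one such that, for each $\omega\in\Omega_0$ and
$\Phi_0\in C(\bar G)$:

\emph{(i)} problem \eqref{eq:MCF} has a unique solution $\Phi$;

\emph{(ii)} if $X^j$ are the flows of smooth vector fields tangent to $\pd G$,
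and $X^j\to X(\omega)$ in $C([0,T],C^2(\bar G))$, then the solutions defined
with $X^j$ in place of $X$ converge to $\Phi$ locally uniformly on
$[0,T)\times\bar G$.
\end{thm}

Assertion (ii) says that $\Phi$ is the limit of ordinary level-set flows with
smooth drifts, as the Stratonovich notation suggests. Our main result is the
following.

\begin{thm}\label{thm:limit}
Let Assumptions \ref{ass:tan} and \ref{ass:smooth} hold, and let
$\Phi_0\in C(\bar G)$ and $u_0^\eps\in C(\bar G,[-1,1])$ satisfy
\begin{equation}\label{eq:data}
\liminf_{\eps\to0}\,\min_K\,(\pm u_0^\eps)>0
\quad\text{for every compact }K\subset\{\pm\Phi_0>0\}.
\end{equation}
Then \eqref{eq:AC} has a unique solution $u^\eps$, and these solutions have
continuous versions with the following property. For each
$\omega\in\Omega_0$ and each compact set
$K\subset\{(t,x)\in(0,\infty)\times\bar G:\Phi(t,x)\ne0\}$ there is $c>0$ such
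that
\[
\sup_K|u^\eps-\sign\Phi|\le\me^{-c/\eps}\quad\text{for all small }\eps .
\]
\end{thm}

Condition \eqref{eq:data} holds for the well-prepared data
$\tanh(\Phi_0/\eps)$, and also for the data $\tanh\Phi_0$, which contain no
interface at all. The initial front $\{\Phi_0=0\}$ need not be smooth, the
domain need not be convex, and the noise need not be small or divergence free.

\begin{cor}\label{cor:Lp}
The solution $\Phi$ is adapted. If $\{\Phi=0\}$ is almost surely a Lebesgue
null subset of $(0,\infty)\times G$, then $u^\eps\to\sign\Phi$ in
$L^p((0,T)\times G)$ almost surely, for all finite $p$ and $T$. For any
$\Phi_0$, this hypothesis is satisfied by the initial function $\Phi_0-c$ for
all $c$ outside a countable deterministic set.
\end{cor}

In particular, for data as in \eqref{eq:data} whose front does not fatten, the
limit of \cite{RW} is unique and is a function of the noise. If the front does
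fatten, Theorem~\ref{thm:limit} makes no claim inside $\{\Phi=0\}$. The same
restriction is present in the deterministic theory \cite{ESS}.

\section{Proof of Theorem \ref{thm:level}}\label{sec:level}

\subsection{Reduction to random PDEs}

Let $\varpi(r)=\sqrt{r\log(\me+1/r)}$.

\begin{lem}\label{lem:flow}
There is an event $\Omega_0$ of probability one on which each $X_t$ is a
smooth diffeomorphism of $\R^n$ that maps $\bar G$ onto itself, and
\begin{equation}\label{eq:levy}
\|X_t-X_{t'}\|_{C^m(\R^n)}\le C(\omega,m,T)\,\varpi(|t-t'|)
\quad\text{for all }m,\ T\text{ and }t,t'\le T .
\end{equation}
\end{lem}

\begin{proof}
By \cite[Theorem 4.6.5]{Kun}, $X$ is a flow of smooth diffeomorphisms which is
continuous in $t$ together with all its derivatives. By
Assumption~\ref{ass:tan}, the functions $\cT_k\rho$ and $\cT_k^2\rho$ vanish
on $\pd G$, and are therefore $O(|\rho|)$ near $\pd G$. It\^o's formula and
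Gronwall's lemma give $\rho(X_t(x))=0$ for $x\in\pd G$. By continuity this
holds simultaneously for all such $x$ and all $t$. Thus $X_t$ embeds each
component of $\pd G$ into itself, and hence onto itself. As $X_t$ is isotopic
to the identity through such maps, $X_t(\bar G)=\bar G$.

Regard $X_t-X_0$ as an It\^o process in the Hilbert space $H^m(\R^n)$, and stop
it when its $C^m$-norm reaches a given level. Its drift and the
Hilbert--Schmidt norm of its diffusion coefficient are then bounded. By the
Burkholder inequality, whose constant grows like $\sqrt p$, there is $c>0$
such that $\E\exp(c\|X_t-X_{t'}\|^2_{H^m}/|t-t'|)\le2$ for the stopped
process. The Garsia--Rodemich--Rumsey lemma \cite{GRR} turns this into the
modulus $\varpi$ in $H^m$. Since $m$ and the level are arbitrary, Sobolev
embedding gives \eqref{eq:levy}.
\end{proof}

It follows that $a$, $J$ and $\gamma$ have the modulus $\varpi$ in time with
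values in every $C^m$, and that $a$ is uniformly positive for $t\le T$. Write
\[
\cR[v]=v_t-Lv-\eps^{-2}f(v).
\]
By a \emph{cylinder} we mean a set $Q=[t_1,t_2]\times(\bar B\cap\bar G)$,
where $B$ is an open ball, possibly containing $\bar G$. We denote by $\pd'Q$
the set of points of $Q$ with $t=t_1$ or $x\in\pd B$.

\begin{lem}\label{lem:transform}
Problem \eqref{eq:AC} has a unique solution. It has the version
$u^\eps(t,x)=v^\eps(t,X_t^{-1}(x))$ where, for every $\omega\in\Omega_0$,
$v^\eps\in C([0,\infty)\times\bar G,[-1,1])$ is the weak solution of
\begin{equation}\label{eq:v}
\cR[v^\eps]=0\ \text{ in }G,\qquad\gamma\cdot Dv^\eps=0\ \text{ on }\pd G,
\qquad v^\eps(0,\cdot)=u_0^\eps .
\end{equation}
Moreover, let $Q$ be a cylinder and let $\uv\in C^{1,2}(Q)$ satisfy
$\cR[\uv]\le0$ in $Q$, $\gamma\cdot D\uv\ge0$ on $\pd G$, and $\uv<v^\eps$ on
$\pd'Q$. Then $\uv\le v^\eps$ in $Q$.
\end{lem}

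\begin{proof}
Modify $f$ outside $[-2,2]$ so that it is Lipschitz. Since
$\cT_k^*=-\cT_k-\dv\sigma^k$, the It\^o correction in \eqref{eq:weak} cancels
$\sum_{k\ge1}\|\cT_ku\|^2$ in the coercivity condition, up to lower-order
terms. Hence \eqref{eq:weak} has a unique solution $u$ by \cite{KR}.

For $\eta\in C^\infty(\bar G)$, the transported density
$\eta_t=(\eta/J)\circ X_t^{-1}$ satisfies
\[
\md\eta_t=-\cT^*_k\eta_t\vd w^k_t+\frac12\sum_{k\ge1}(\cT^*_k)^2\eta_t\vd t .
\]
In the product rule for $(u,\eta_t)$ the martingale terms cancel. So do the
three second-order terms in $\cT_k$, whose sum is
$(\frac12+\frac12-1)(\cT_ku,\cT_k^*\eta_t)$. Changing variables, we find for
$v=u\circ X$ that
\[
\frac{\md}{\md t}(v,\eta)=-(JaDv,D(\eta/J))+\eps^{-2}(f(v),\eta).
\]
This is the weak form of \eqref{eq:v}. For each $\omega\in\Omega_0$ it is a
uniformly parabolic conormal problem with bounded coefficients. It has a
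unique weak solution, which is continuous up to the boundary
\cite[Chapter VI]{Lie}. Testing with $(\pm v-1)^+$ gives $|v|\le1$, so the
modification of $f$ plays no role.

In the last assertion, $(\uv-v^\eps)^+$ vanishes near $\pd'Q$. Its extension by
zero is thus an admissible test function for the difference of the two
equations. The boundary integral has the favourable sign, and Gronwall's lemma
shows that $(\uv-v^\eps)^+=0$.
\end{proof}

From now on we fix $\omega\in\Omega_0$ and an arbitrary $T$, and consider only
$t\le T$. Constants may depend on $\omega$ and $T$. Apart from the proof of
Corollary~\ref{cor:Lp}, the rest of the paper is deterministic.

\subsection{A test function}

\begin{lem}\label{lem:psi}
There are constants $c_*,r_0\in(0,1/2)$ and a function $\psi(t,x,y)$, smooth
for $x\ne y$, such that
\begin{equation}\label{eq:psi0}
c_*|\xi|^2\le\psi\le C|\xi|^2,\qquad\xi=x-y,\quad x,y\in\bar G,
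\end{equation}
and such that the following hold for $0<|\xi|\le r_0$.

\emph{(a)} $\gamma(t,x)\cdot D_x\psi<0$ if $x\in\pd G$, and
$\gamma(t,y)\cdot D_y\psi<0$ if $y\in\pd G$.

\emph{(b)} $|D_x\psi|,|D_y\psi|\ge c_*|\xi|$. For $e,e'\in\R^n$ and $j=1,2$,
\[
|(e\cdot D_x+e'\cdot D_y)^j\psi|\le C|\xi|^2\bigl(|e|+|e-e'|/|\xi|\bigr)^j .
\]

\emph{(c)} $|\psi_t|\le C|\xi|^2\log(1/|\xi|)$, and the second derivatives of
$\psi$ which involve $t$ are bounded by $C\log^2(1/|\xi|)$.
\end{lem}

\begin{proof}
Take $\varrho\in C_0^\infty(0,1)$ with $\varrho\ge0$ and $\int\varrho=1$. For
$r>0$ put
\[
\delta(r)=\frac{r^2}{\log(\me+1/r)},\qquad
\Gamma(t,x,r)=\int\gamma(t-\delta(r)\tau,x)\varrho(\tau)\vd\tau .
\]
For bounded $r$ we have $\varpi(\delta(r))\le Cr$ and
$|\delta^{(j)}(r)|\le C\delta(r)r^{-j}$. Every derivative of $\Gamma$ in $t$ or
$r$ is a convolution of $\gamma$ with a kernel of mean zero. Therefore
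\begin{equation}\label{eq:Gamma}
|\Gamma-\gamma|\le Cr,\qquad
|D_x^i\pd_r^j\pd_t^l\Gamma|\le Cr^{1-j}\delta(r)^{-l}
\quad(i\le2,\ 1\le j+l\le2).
\end{equation}
Now set
\[
h=\rho(x)-\rho(y),\qquad\lambda=h/|\xi|,\qquad r=(\lambda^2+|\xi|^2)^{1/2},
\]
and, with constants $A$ and $A'$ to be chosen,
\[
\psi_0=|\xi|^2-2h\,\xi\cdot\Gamma(t,x,r)+Ah^2,\qquad
\psi=\me^{-A'(\rho(x)+\rho(y))}\psi_0 .
\]
If $A\ge2\sup|\gamma|^2$, then $\psi_0\ge|\xi|^2/2$, and \eqref{eq:psi0}
follows.

(a) We have $|D_xr|+|D_yr|\le C/|\xi|$. By \eqref{eq:Gamma}, the total
derivatives of $\Gamma(t,x,r)$ in $x$ and $y$ are therefore bounded by
$C/|\xi|$. If $x\in\pd G$, then $h\le0$ and $\gamma\cdot D_xh=1$. Using
$|\xi|r\le|h|+|\xi|^2$, we get
\[
\gamma\cdot D_x\psi_0\le2\xi\cdot(\gamma-\Gamma)+C|h|-2A|h|
\le C_1|\xi|^2+(C_1-2A)|h|
\]
with $C_1$ independent of $A$. If $y\in\pd G$, then $h\ge0$ and
$\gamma(t,y)\cdot D_yh=-1$. Since $|\gamma(t,y)-\Gamma(t,x,r)|\le Cr$, the
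same bound holds for $\gamma(t,y)\cdot D_y\psi_0$. Take $A\ge C_1$ and
$A'>2C_1$. The derivative of the exponential factor then gives (a).

(b) Use $(x,\xi)$ as independent variables, so that
$e\cdot D_x+e'\cdot D_y=e\cdot\pd_x+(e-e')\cdot\pd_\xi$. We have
\[
\psi_0=|\xi|^2\Bigl(1-2\frac{\xi}{|\xi|}\cdot\lambda\Gamma(t,x,r)
+A\lambda^2\Bigr),\qquad
\lambda=\int_0^1D\rho(x-\tau\xi)\cdot\frac{\xi}{|\xi|}\vd\tau .
\]
The derivatives $\pd_x^i\pd_\xi^j$ of $\lambda$, of $\xi/|\xi|$ and of $|\xi|$
are $O(|\xi|^{-j})$. By \eqref{eq:Gamma} and $|\lambda|\le r$, the function
\[
(x,\lambda,z)\mapsto\lambda\,\Gamma\bigl(t,x,(\lambda^2+z^2)^{1/2}\bigr),
\qquad z>0,
\]
has bounded derivatives up to order two. Hence
$|\pd_x^i\pd_\xi^j\psi|\le C|\xi|^{2-j}$ for $i+j\le2$, which is the upper
bound in (b). Moreover, $\xi\cdot\pd_\xi$ annihilates $\xi/|\xi|$ and maps
$\lambda$ and $|\xi|$ to quantities of size $O(|\xi|)$. Thus
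$\xi\cdot\pd_\xi\psi=2\psi+O(|\xi|^3)$. Since $D_y\psi=-\pd_\xi\psi$ and
$D_x\psi=\pd_\xi\psi+O(|\xi|^2)$, the lower bounds hold for small $r_0$, after
decreasing $c_*$.

(c) By \eqref{eq:Gamma} and $r\ge|\xi|$,
\[
|\psi_t|\le C|\xi|^2|\lambda|\,\frac{r}{\delta(r)}
\le C|\xi|^2\log(\me+1/r)\le C|\xi|^2\log(1/|\xi|).
\]
In the same way, $|\psi_{tt}|\le C|\xi|^2r^2/\delta(r)^2$ and
$|D_x\psi_t|+|D_y\psi_t|\le C|\xi|r/\delta(r)$. Both are bounded by
$C\log^2(1/|\xi|)$.
\end{proof}

\subsection{Comparison principle}

\begin{prop}\label{prop:comp}
Let $U$ be a subsolution and $V$ a supersolution of \eqref{eq:U}, with
$U(0,\cdot)\le V(0,\cdot)$. Then $U\le V$ on $[0,T)\times\bar G$.
\end{prop}

\begin{proof}
Suppose not, and fix $\theta>0$ such that $m=\sup\{U-V-\theta/(T-t)\}>0$. By
Lemma~\ref{lem:psi}, after decreasing $r_0$, there is $C_2$ such that
$\psi\le|\xi|$ and $|\psi_t|\le C_2\psi\log(1/|\xi|)$ for $0<|\xi|\le r_0$. For
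$N\ge1$ put
\[
k(t)=2\me^{(C_2+1)(T-t)},\qquad\Psi(t,x,y)=N\psi(t,x,y)^{k(t)} .
\]
Since $k\ge2$, Lemma~\ref{lem:psi} shows that $\Psi$ is of class $C^2$ and
that its derivatives up to order two vanish for $x=y$. For
$0<|\xi|\le r_0$,
\begin{equation}\label{eq:Psit}
\Psi_t=k\Psi\Bigl((C_2+1)\log\frac1\psi+\frac{\psi_t}{\psi}\Bigr)
\ge k\Psi\log\frac1{|\xi|}.
\end{equation}

For small $\nu>0$ put $\eta=\nu^{1/8}$, and let $(t,x,s,y)$ be a maximum point
of
\[
U(t,x)-V(s,y)-\Psi(t,x,y)-\frac{\theta}{T-t}-\frac{(t-s)^2}{\nu}
+\eta\bigl(\rho(x)+\rho(y)\bigr).
\]
The maximum is at least $m$. Hence $\Psi\le C$, $|t-s|\le C\nu^{1/2}$ and
$T-t\ge1/C$. In particular $|x-y|\to0$ as $N\to\infty$, uniformly in $\nu$.
For fixed $N$ let $\nu\to0$ along a sequence such that
$(t,x,s,y)\to(\bar t,\bar x,\bar t,\bar y)$. If $\bar t=0$ for arbitrarily
large $N$, then semicontinuity gives a point where
$U(0,\cdot)-V(0,\cdot)\ge m$, which is impossible. So we may fix $N$ so large
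that $\bar t>0$ and $|\bar x-\bar y|$ is as small as we please.

The spatial gradients of the two test functions are
\[
p=D_x\Psi-\eta D\rho(x),\qquad p'=-D_y\Psi+\eta D\rho(y).
\]
If $x\in\pd G$, then $\gamma(t,x)\cdot p\le-\eta<0$ by
Lemma~\ref{lem:psi}(a). If $y\in\pd G$, then
\[
\gamma(s,y)\cdot p'\ge\eta-C_N|t-s|^{1/3}>0
\]
for small $\nu$. Thus alternative (c) of Definition~\ref{def:visc} is excluded
for both $U$ and $V$.

\emph{Case 1: $\bar x=\bar y$.} Then $p$, $p'$, $\Psi_t$ and the spatial
Hessians of both test functions tend to zero. Alternatives (a) and (b) give
\[
\frac{\theta}{T^2}+\frac{2(t-s)}{\nu}\le o(1),\qquad
\frac{2(t-s)}{\nu}\ge-o(1),
\]
which is a contradiction.

\emph{Case 2: $\bar x\ne\bar y$.} Now $p$ and $p'$ stay away from zero. We
apply the theorem on sums \cite[Theorem 3.2]{CIL} in the variables $(t,x)$ and
$(s,y)$. For each $\eta'>0$ it provides elements of the closed second-order
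superjet of $U$ and subjet of $V$ whose first-order parts are those of the
test functions. Their matrix parts $\mathbf M$ and $\mathbf M'$ satisfy
$\operatorname{diag}(\mathbf M,-\mathbf M')\le\mathbf A+\eta'\mathbf A^2$,
where $\mathbf A$ is the Hessian of the whole penalty. If $\eta'$ is small,
the spatial blocks $M$ and $M'$ satisfy
\[
\operatorname{diag}(M,-M')\le D^2_{(x,y)}\Psi+C\eta I .
\]
The function $H$ is continuous for nonzero gradients, and (c) is excluded by
strict inequalities. So alternative (a) passes to the closed jets, and
\[
\frac{\theta}{T^2}+\Psi_t\le H(t,x,p,M)-H(s,y,p',M').
\]
Let $S,b$ and $S',b'$ be the coefficients \eqref{eq:H} in these two terms, and
let $S_l$, $S'_l$ be the columns of $S$, $S'$. Using the matrix inequality and
letting $\nu\to0$, we obtain at $(\bar t,\bar x,\bar y)$
\begin{equation}\label{eq:sum}
\Psi_t\le\sum_l(S_l\cdot D_x+S'_l\cdot D_y)^2\Psi
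+(b\cdot D_x+b'\cdot D_y)\Psi ,
\end{equation}
where the coefficients are frozen. At this point $p=D_x\Psi$ and
$p'=-D_y\Psi$, so $|p-p'|\le C|\xi||p|$ by Lemma~\ref{lem:psi}(b). Hence
$|S-S'|+|b-b'|\le C|\xi|$. By Lemma~\ref{lem:psi}(b) again, the right-hand
side of \eqref{eq:sum} is at most $Ck^2\Psi$. Together with \eqref{eq:Psit}
this gives $\log(1/|\bar x-\bar y|)\le Ck(0)$, with $C$ independent of $N$.
This is false for large $N$.
\end{proof}

\subsection{Existence, uniqueness and stability}

\begin{proof}[Proof of Theorem \ref{thm:level}]
Uniqueness follows from Proposition~\ref{prop:comp}. Given $\eta>0$, take
$g\in C^\infty(\bar G)$ with $|g-\Phi_0|\le\eta$ and set
\[
U^\pm_\eta=g\pm\bigl(\eta+\eta\me^{-A\rho}+A't\bigr).
\]
For large $A$ we have $\pm\gamma\cdot DU^\pm_\eta<0$ on $\pd G$. Since
$|H|\le C(|p|+|M|)$, for large $A'$ the functions $U^+_\eta$ and $U^-_\eta$
are a viscosity supersolution and a viscosity subsolution in the usual sense.
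At $t=0$ they enclose $\Phi_0$ and are within $3\eta$ of it.

Let $U$ be the supremum of all usual viscosity subsolutions which are at most
$\Phi_0$ at $t=0$. Then $U^-_\eta\le U\le U^+_\eta$ for every $\eta$, by
Proposition~\ref{prop:comp}. By Perron's method
\cite[Sections 4, 7 and 8]{CIL}, the upper semicontinuous envelope $U^*$ is a
viscosity subsolution and the lower envelope $U_*$ is a viscosity
supersolution. Both equal $\Phi_0$ at $t=0$. Proposition~\ref{prop:comp} gives
$U^*\le U_*$, so $U$ is continuous. As $T$ is arbitrary, (i) is proved.

In (ii), the coefficients $S$, $b$ and $\gamma$ associated with $X^j$ converge
uniformly, and $A$ and $A'$ can be chosen independent of $j$. By the stability
of viscosity solutions \cite[Section 6]{CIL}, the upper and lower relaxed
limits of the solutions $U^j$ are a subsolution and a supersolution of
\eqref{eq:U}, both with initial value $\Phi_0$. They coincide with $U$ by
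Proposition~\ref{prop:comp}, which means that $U^j\to U$ locally uniformly.
\end{proof}

\section{Proof of Theorem \ref{thm:limit}}\label{sec:limit}

\subsection{A model equation on a half line}

We write the layer as $\tanh Z$, as in \cite{BSS}. A direct computation gives
\begin{equation}\label{eq:Z}
\cR[\tanh Z]=\sech^2Z\,\bigl[Z_t-LZ+2\tanh Z\,(aDZ\cdot DZ-\eps^{-2})\bigr].
\end{equation}
Linearizing the bracket at the one-dimensional profile $Z=s$ leads to the
operator $\mathcal A=\pd_s^2-4\tanh s\,\pd_s$. It annihilates constants, which
correspond to displacements of the interface. Forcing that is odd in $s$ does
not excite this mode.

\begin{lem}\label{lem:model}
Let $\beta(t,x)$ and $\mu(t,x)$ be continuous on $[t_1,t_2]\times\bar G$
together with their $x$-derivatives up to order two, and let all of these be
bounded by $\delta$. Then the equation
\begin{equation}\label{eq:model}
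\eps^2\zeta_t=\mathcal A\zeta-\mu s-2\beta\tanh s,\qquad s\in\R,
\end{equation}
has a classical solution $\zeta(t,x,s)$, odd in $s$, such that
\[
|D_x^i\pd_s^j\zeta|\le C\delta(1+s^2),\qquad i,j\le2 ,
\]
where $C$ is independent of $\eps$, $\delta$, $t_1$ and $t_2$.
\end{lem}

\begin{proof}
Let $g(s)$ be either $s$ or $\tanh s$, and let $P_\tau g$ be the solution of
$\pd_\tau P=\mathcal AP$ with initial value $g$ and at most linear growth. By
uniqueness $P_\tau g$ is odd, so it solves the Dirichlet problem on $\{s>0\}$.
On this half line we have
\[
0\le g\le s\le\sinh s,\qquad\mathcal As\le0,\qquad
\mathcal A\sinh s=-3\sinh s .
\]
The maximum principle gives $0\le P_\tau g\le\min\{s,\me^{-3\tau}\sinh s\}$
for $s>0$. The coefficient of $\mathcal A$ is bounded with all its
derivatives, and so is $g'$. Local Schauder estimates on unit cylinders
therefore yield
\[
|\pd_s^jP_\tau g(s)|\le C\min\{1+|s|,\ \me^{|s|-3\tau}\},\qquad j\le2 .
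\]
Splitting the integral at $\tau=|s|$, we get
$\int_0^\infty|\pd_s^jP_\tau g|\vd\tau\le C(1+s^2)$. The function
\[
\zeta=-\int_0^{(t-t_1)/\eps^2}\bigl[\mu(t-\eps^2\tau,x)\,P_\tau s
+2\beta(t-\eps^2\tau,x)\,P_\tau\tanh s\bigr]\vd\tau
\]
has all the required properties.
\end{proof}

\subsection{Construction of barriers}

Let $Q$ be a cylinder with $0\le t_1<t_2<T$. We call $\phi\in C(Q)$
\emph{admissible} if it is smooth in a neighbourhood of
$\Sigma=Q\cap\{\phi=0\}$ and if, on $\Sigma$,
\begin{equation}\label{eq:adm}
D\phi\ne0,\qquad\phi_t<H[\phi],\qquad
\gamma\cdot D\phi>0\ \text{ when }x\in\pd G .
\end{equation}

\begin{prop}\label{prop:barrier}
Let $\phi$ be admissible. For small $\eps$ there are
$\uv^\eps\in C^{1,2}(Q)$ such that
\[
\cR[\uv^\eps]\le0\ \text{ in }Q,\qquad
\gamma\cdot D\uv^\eps\ge0\ \text{ on }\pd G,\qquad\uv^\eps\le1-\eps^2 .
\]
Moreover, for each $\eta>0$ and all small $\eps$,
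\[
\uv^\eps<-1\ \text{ on }\{\phi\le-\eta\},\qquad
\uv^\eps\ge\tfrac12\ \text{ on }\{\phi\ge\eta\}.
\]
\end{prop}

\begin{proof}
\emph{Step 1: normalization.} Put $\alpha=aD\phi\cdot D\phi$ and
$\kappa=L\phi-H[\phi]$. If $\theta$ is smooth, then replacing $\phi$ by
$\phi+\theta\phi^2$ near $\Sigma$ does not change its sign. On $\Sigma$ it
does not change $\phi_t$, $D\phi$ or $H[\phi]$, and it increases $\kappa$ by
$2\theta\alpha$. All these functions are continuous on the compact set
$\Sigma$, so we can choose $\theta$ to achieve
\begin{equation}\label{eq:kappa}
0<\kappa<H[\phi]-\phi_t\quad\text{on }\Sigma .
\end{equation}

Using a cut-off function, choose $m_0(t,x)$ bounded away from zero, equal to
$\alpha^{-1/2}$ near $\Sigma$, and H\"older continuous of order $1/3$ in
$t\le T$ with values in $C^2(\bar G)$. This is possible by \eqref{eq:levy}.
Near $\Sigma$, formula \eqref{eq:HL} gives
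\begin{equation}\label{eq:m0}
aD\phi\cdot Dm_0=-m_0\kappa .
\end{equation}
With $\varrho$ as in the proof of Lemma~\ref{lem:psi}, set
\[
m(t,x)=\int m_0(t-\eps^2\tau,x)\varrho(\tau)\vd\tau,\qquad
\beta=\frac{m^2}{m_0^2}-1,\qquad\mu=\eps^2\frac{m_t}{m}.
\]
The $C^2(\bar G)$-norms of $m-m_0$, $\beta$ and $\mu$ are at most
$C\eps^{2/3}$, uniformly in $t$. Let $\zeta$ be given by
Lemma~\ref{lem:model}, and define
\[
s=m\phi/\eps,\qquad Z=s+\zeta(t,x,s),\qquad\ell=3|\log\eps| .
\]

\emph{Step 2: the residual in the layer.} We work in the part
$\{|s|\le3\ell\}$ of a small neighbourhood of $\Sigma$. It lies within a
distance $o(1)$ of $\Sigma$. Write $\tO(\eps^q)$ for a quantity bounded by
$\eps^q$ times a fixed power of $|\log\eps|$. Then $\phi=\tO(\eps)$, and the
derivatives of $\zeta$ listed in Lemma~\ref{lem:model} are $\tO(\eps^{2/3})$.
From $\eps Ds=mD\phi+\phi Dm$ and \eqref{eq:m0} we obtain
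\begin{align*}
\eps^2s_t&=\mu s+\eps m_0\phi_t+\tO(\eps^{5/3}),\\
\eps^2Ls&=\eps m_0\bigl(H[\phi]-\kappa\bigr)+\tO(\eps^{5/3}),\\
\eps^2aDs\cdot Ds&=1+\beta-2\eps m_0\kappa s+\tO(\eps^{5/3}).
\end{align*}
In the chain rule for $Z$, a product of two factors among $\beta$, $\mu$ and
the derivatives of $\zeta$ in $(x,s)$ is $\tO(\eps^{4/3})$. Every term
containing an $x$-derivative of $\zeta$ carries an additional factor $\eps$.
Hence
\begin{align*}
\eps^2Z_t&=\eps^2\zeta_t+\mu s+\eps m_0\phi_t+\tO(\eps^{4/3}),\\
\eps^2LZ&=\zeta_{ss}+\eps m_0\bigl(H[\phi]-\kappa\bigr)+\tO(\eps^{4/3}),\\
\eps^2aDZ\cdot DZ-1&=\beta+2\zeta_s-2\eps m_0\kappa s+\tO(\eps^{4/3}).
\end{align*}
Also $\tanh Z=\tanh s+\tO(\eps^{2/3})$. Thus $\eps^2$ times the bracket in
\eqref{eq:Z} equals
\begin{align*}
&\bigl[\eps^2\zeta_t-\mathcal A\zeta+\mu s+2\beta\tanh s\bigr]\\
&\qquad+\eps m_0\bigl(\phi_t-H[\phi]+\kappa\bigr)
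-4\eps m_0\kappa\,s\tanh s+\tO(\eps^{4/3}).
\end{align*}
The first line vanishes by \eqref{eq:model}. In view of \eqref{eq:kappa},
there is $c>0$ such that, for small $\eps$,
\begin{equation}\label{eq:res}
\cR[\tanh Z]\le-c\eps^{-1}\sech^2Z\quad\text{for }|s|\le3\ell .
\end{equation}
In the same region $|Z_t|+|LZ|+|DZ|^2\le C\eps^{-2}$. At its points on
$\pd G$, the last condition in \eqref{eq:adm} gives
\begin{equation}\label{eq:bc}
\eps\,\gamma\cdot DZ=m_0\,\gamma\cdot D\phi+\tO(\eps^{2/3})>0 .
\end{equation}

\emph{Step 3: truncation.} Let $\vartheta$ be smooth, odd and nondecreasing,
with $\vartheta(z)=z$ for $|z|\le1$ and $\vartheta'(z)=0$ for $|z|\ge2$. Put
\[
\Theta(z)=\tanh\bigl(\ell\vartheta(z/\ell)\bigr),\qquad
\uv^\eps=\Theta(Z)-\eps^2\quad\text{for }|s|\le3\ell .
\]
Since $|Z-s|\le1$, this function is locally constant near $\{|s|=3\ell\}$. We
extend it to $Q$ by the same two constants, according to the sign of $\phi$.
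For $|z|\ge\ell$,
\begin{equation}\label{eq:tail}
|\Theta'(z)|+|\Theta''(z)|+1-|\Theta(z)|\le C\eps^6 .
\end{equation}
This gives the asserted bounds on $\uv^\eps$, and the boundary inequality
follows from \eqref{eq:bc} and $\Theta'\ge0$. Finally,
\[
\cR[\uv^\eps]=\cR[\Theta(Z)]+f'(\Theta(Z))+O(\eps^2),\qquad
f'(u)=6(1-u^2)-4 .
\]
Where $|Z|\le\ell$, estimate \eqref{eq:res} bounds this by
$(6-c/\eps)\sech^2Z-4+O(\eps^2)$. Everywhere else, \eqref{eq:tail} bounds it
by $-4+O(\eps^2)$. In both cases it is negative for small $\eps$.
\end{proof}

We shall need one particular family of admissible functions. For
$x_0\in\bar G$ and $0<R\le r_0$ put
\begin{equation}\label{eq:ball}
\phi_R(t,x)=c_*R^2-2\psi(t,x,x_0)-C_0(t-t_1)
\quad\text{on }[t_1,t_1+2c_0R^2]\times\bar G ,
\end{equation}
where $c_0=c_*/(4C_0)$. By \eqref{eq:psi0},
\begin{equation}\label{eq:ball2}
\phi_R(t,x_0)\ge c_*R^2/2,\qquad
\phi_R\le-c_*R^2\quad\text{outside }B_R(x_0).
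\end{equation}
Hence $0<|x-x_0|<R$ on the zero set of $\phi_R$. There,
Lemma~\ref{lem:psi} shows that $D\phi_R\ne0$, that $\gamma\cdot D\phi_R>0$ on
$\pd G$, and that $\psi_t$ and $H[\phi_R]$ are bounded. So $\phi_R$ is
admissible if $C_0$ is a large constant, independent of $R$, $x_0$ and $t_1$.

\subsection{Generation of the phases}

The next lemma is a simple form of the generation property in \cite{Chen}.

\begin{lem}\label{lem:gen}
Given $x_0\in\bar G$, $R>0$ and $c\in(0,1)$, there are $R',c_1,c_2>0$ such
that the following holds for small $\eps$, uniformly in $t_1$. If
$v^\eps(t_1,\cdot)\ge c$ on $B_R(x_0)\cap\bar G$, then on
$B_{R'}(x_0)\cap\bar G$ we have
\[
v^\eps\ge c/2\quad\text{for }t_1\le t\le t_1+c_1\eps,\qquad
v^\eps(t_1+c_1\eps,\cdot)\ge1-\me^{-c_2/\eps}.
\]
\end{lem}

\begin{proof}
Let $Y'=f(Y)$ and $Y(0)=c$. Then $c\le Y\le1$ and
$1-Y(\tau)\le\me^{-2c\tau}$. The difference
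$z=Y((t-t_1)/\eps^2)-v^\eps$ is a weak solution of $z_t-Lz=\eps^{-2}qz$ with
the conormal condition, where $|q|\le4$. Put
\[
g=|x-x_0|^2-R^2+\tfrac12R^2\me^{-A\rho},\qquad
\bar z=2\exp\bigl(A'(t-t_1)/\eps^2+g/\eps\bigr).
\]
Choose $A$ so that $\gamma\cdot Dg\le0$ on $\pd G$, and then
$A'=4+\sup(aDg\cdot Dg+|Lg|)$. For $\eps\le1$, the function $\bar z$ is a
supersolution of the problem solved by $z$. At time $t_1$ we have $z\le0$ in
$B_R(x_0)$ and $z\le2\le\bar z$ outside it. Hence $z\le\bar z$ by the weak
maximum principle. On $B_{R/2}(x_0)\cap\bar G$ we have $g\le-R^2/4$, so there
$z\le2\me^{-R^2/(8\eps)}$ as long as $t-t_1\le R^2\eps/(8A')$. The lemma
follows.
\end{proof}

Let $O$ be the set of points of $[0,T)\times\bar G$ which have a relative
neighbourhood where $v^\eps\ge c$, for some $c>0$ and all small $\eps$. This
set is relatively open. Applying Lemma~\ref{lem:gen} with $t_1=t-c_1\eps$, we
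see that for each compact $K\subset O\cap\{t>0\}$ there is $c>0$ with
\begin{equation}\label{eq:exp}
v^\eps\ge1-\me^{-c/\eps}\quad\text{on }K\text{ for all small }\eps .
\end{equation}

\begin{lem}\label{lem:incl}
\emph{(i)} If $\Phi_0(x_0)>0$, then $(0,x_0)\in O$.

\emph{(ii)} Let $\phi$ be admissible on a cylinder $Q$ with $t_1>0$, and
suppose that $\pd'Q\cap\{\phi\ge0\}\subset O$. Then every point of
$Q\setminus\pd'Q$ with $t<t_2$ and $\phi>0$ belongs to $O$.
\end{lem}\begin{proof}
(i) By \eqref{eq:data} and Lemma~\ref{lem:gen}, there are $c,c_1>0$ and a
small $R$ such that, on $B_R(x_0)\cap\bar G$, we have $v^\eps\ge c$ for
$t\le c_1\eps$ and $v^\eps>1-\eps^2$ at $t=c_1\eps$. Let $\uv^\eps$ be the
barrier associated with $\phi_R$, where $t_1=0$. By \eqref{eq:ball2},
$\uv^\eps<-1$ outside $B_R(x_0)$. Hence $\uv^\eps<v^\eps$ on all of $\bar G$
at time $c_1\eps$. Lemma~\ref{lem:transform} gives $v^\eps\ge\uv^\eps$ for
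$c_1\eps\le t\le2c_0R^2$. For these times, $\uv^\eps\ge1/2$ on a fixed
neighbourhood of $x_0$. Thus $(0,x_0)\in O$.

(ii) Since $O$ is open, the compact set $K=\pd'Q\cap\{\phi\ge-\eta\}$ lies in
$O$ for some $\eta>0$. On $K$ we have $\uv^\eps\le1-\eps^2<v^\eps$ by
\eqref{eq:exp}. On the rest of $\pd'Q$ we have $\uv^\eps<-1\le v^\eps$. By
Lemma~\ref{lem:transform}, $v^\eps\ge\uv^\eps$ in $Q$. The assertion now
follows from the last property in Proposition~\ref{prop:barrier}.
\end{proof}

\subsection{Passage to the limit}

\begin{prop}\label{prop:super}
The indicator function $\chi$ of $O$ is a supersolution of \eqref{eq:U}.
\end{prop}

\begin{proof}
The function $\chi$ is lower semicontinuous. Let $\chi-\phi$ have a local
minimum, equal to zero, at $(t_0,x_0)$ with $t_0>0$. We may assume that $\phi$
is smooth. Indeed, we can replace it by its second-order Taylor polynomial
minus $\eta(|t-t_0|^2+|x-x_0|^2)$ and let $\eta\to0$ afterwards. If
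$x_0\in\pd G$ and $\gamma\cdot D\phi\le0$ at $(t_0,x_0)$, there is nothing to
prove. So assume that $\gamma\cdot D\phi>0$ there in case $x_0\in\pd G$.

If $\chi(t_0,x_0)=1$, then $\chi=1$ nearby and $\phi$ has a local maximum. By
our assumption $x_0$ must be an interior point. Then $D\phi=0$ and
$\phi_t=0$, so the required inequality holds.

Now let $\chi(t_0,x_0)=0$. Near $(t_0,x_0)$ we then have
$\{\phi>0\}\subset O$. We distinguish two cases.

\emph{Case 1: $D\phi(t_0,x_0)\ne0$.} Suppose that $\phi_t<H[\phi]$ at this
point, and put
\[
\tilde\phi=\phi-|x-x_0|^4-(t-t_0)^2+\tfrac12R^4,\qquad
Q=[t_0-R,t_0+R]\times(\bar B_R(x_0)\cap\bar G).
\]
For small $R$, the inequalities \eqref{eq:adm} hold for $\tilde\phi$
throughout $Q$. On $\pd'Q$, the inequality $\tilde\phi\ge0$ implies $\phi>0$.
Since $\tilde\phi(t_0,x_0)>0$, Lemma~\ref{lem:incl}(ii) gives
$(t_0,x_0)\in O$, a contradiction. Hence $\phi_t\ge H[\phi]$.

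\emph{Case 2: $D\phi(t_0,x_0)=0$.} Suppose that $\phi_t<-|D^2\phi|/c_0$ at
this point, and let $t_1=t_0-c_0R^2$. For $|x-x_0|\le R$, Taylor's formula
gives
\[
\phi(t_1,x)\ge R^2\Bigl(-c_0\phi_t(t_0,x_0)-\tfrac12|D^2\phi(t_0,x_0)|
-o(1)\Bigr)>0
\]
if $R$ is small. Thus $\{t_1\}\times(\bar B_R(x_0)\cap\bar G)\subset O$. By
\eqref{eq:ball2}, Lemma~\ref{lem:incl}(ii) applies to the function $\phi_R$ in
\eqref{eq:ball}. It gives $(t_0,x_0)\in O$, again a contradiction. Hence
alternative (b) of Definition~\ref{def:visc} holds for $-\chi$, with
$\Lambda=1/c_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:limit}]
Existence and uniqueness of $u^\eps$ were proved in
Lemma~\ref{lem:transform}. Let $U(t,x)=\Phi(t,X_t(x))$ and
$M=1+\max|\Phi_0|$. Since $H$ is homogeneous of degree one, $M\chi$ is a
supersolution by Proposition~\ref{prop:super}. By Lemma~\ref{lem:incl}(i),
$U(0,\cdot)\le M\chi(0,\cdot)$. Proposition~\ref{prop:comp} gives
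$U\le M\chi$, that is, $\{U>0\}\subset O$. So \eqref{eq:exp} holds on every
compact subset of $\{U>0,\ 0<t<T\}$.

The functions $-u^\eps$ and $-\Phi$ solve the same equations as $u^\eps$ and
$\Phi$, which gives the corresponding estimate on $\{U<0\}$. The map
$(t,x)\mapsto(t,X_t(x))$ is a homeomorphism of $[0,T]\times\bar G$, and $T$ is
arbitrary. The theorem follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:Lp}]
For $c\in\R$, the solution of \eqref{eq:MCF} with initial value $\Phi_0-c$ is
$\Phi-c$. Let $u^{\eps,c}$ solve \eqref{eq:AC} with initial value
$\tanh(\Phi_0-c)$. By Theorem~\ref{thm:limit}, on $\Omega_0$ and for $t>0$,
\[
\Phi(t,x)=\sup\bigl\{c\in\mathbb Q:\ u^{1/j,c}(t,x)\to1
\text{ as }j\to\infty\bigr\}.
\]
Hence $\Phi$ is adapted and, being continuous, jointly measurable. The
convergence in $L^p$ follows from Theorem~\ref{thm:limit} and $|u^\eps|\le1$
by dominated convergence. Finally, the sets $\{\Phi=c\}$ are disjoint subsets
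of the $\sigma$-finite measure space $\Omega\times(0,\infty)\times G$. At most
countably many of them can have positive measure.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BC} H. Bahouri, J.-Y. Chemin, \'Equations de transport relatives \`a
des champs de vecteurs non-lipschitziens et m\'ecanique des fluides, Arch.
Ration. Mech. Anal. 127 (1994) 159--181.

\bibitem{Bar} G. Barles, Nonlinear Neumann boundary conditions for quasilinear
degenerate elliptic equations and applications, J. Differential Equations 154
(1999) 191--224.

\bibitem{BDL} G. Barles, F. Da Lio, A geometrical approach to front
propagation problems in bounded domains with Neumann-type boundary conditions,
Interfaces Free Bound. 5 (2003) 239--274.

\bibitem{BSS} G. Barles, H. M. Soner, P. E. Souganidis, Front propagation and
phase field theory, SIAM J. Control Optim. 31 (1993) 439--469.

\bibitem{BS} G. Barles, P. E. Souganidis, A new approach to front propagation
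problems: theory and applications, Arch. Ration. Mech. Anal. 141 (1998)
237--296.

\bibitem{CFO} M. Caruana, P. K. Friz, H. Oberhauser, A (rough) pathwise
approach to a class of non-linear stochastic partial differential equations,
Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 28 (2011) 27--46.

\bibitem{Chen} X. Chen, Generation and propagation of interfaces for
reaction-diffusion equations, J. Differential Equations 96 (1992) 116--141.

\bibitem{CIL} M. G. Crandall, H. Ishii, P.-L. Lions, User's guide to viscosity
solutions of second order partial differential equations, Bull. Amer. Math.
Soc. 27 (1992) 1--67.

\bibitem{dMS} P. de Mottoni, M. Schatzman, Geometrical evolution of developed
interfaces, Trans. Amer. Math. Soc. 347 (1995) 1533--1589.

\bibitem{Du} K. Du, $W^{2,p}$-solutions of parabolic SPDEs in general domains,
Stochastic Process. Appl. 130 (2020) 1--19.

\bibitem{Du2} K. Du, Schauder estimates and classical solutions of the
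Dirichlet problem for stochastic parabolic equations, arXiv:2604.17973 (2026).

\bibitem{ESS} L. C. Evans, H. M. Soner, P. E. Souganidis, Phase transitions
and generalized motion by mean curvature, Comm. Pure Appl. Math. 45 (1992)
1097--1123.

\bibitem{Fun} T. Funaki, Singular limit for stochastic reaction-diffusion
equation and generation of random interfaces, Acta Math. Sin. (Engl. Ser.) 15
(1999) 407--438.

\bibitem{GRR} A. M. Garsia, E. Rodemich, H. Rumsey, A real variable lemma and
the continuity of paths of some Gaussian processes, Indiana Univ. Math. J. 20
(1970) 565--578.

\bibitem{GS} P. Gassiat, B. Seeger, The Neumann problem for fully nonlinear
SPDE, Ann. Appl. Probab. 34 (2024).

\bibitem{HR} M. Heida, M. R\"oger, Large deviation principle for a stochastic
Allen--Cahn equation, J. Theoret. Probab. 31 (2018) 364--401.

\bibitem{HRR} M. Hofmanov\'a, M. R\"oger, M. von Renesse, Weak solutions for a
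stochastic mean curvature flow of two-dimensional graphs, Probab. Theory
Related Fields 168 (2017) 373--408.

\bibitem{IS} H. Ishii, M.-H. Sato, Nonlinear oblique derivative problems for
singular degenerate parabolic equations on a general domain, Nonlinear Anal.
57 (2004) 1077--1098.

\bibitem{KKR} M. Katsoulakis, G. T. Kossioris, F. Reitich, Generalized motion
by mean curvature with Neumann conditions and the Allen--Cahn model for phase
transitions, J. Geom. Anal. 5 (1995) 255--279.

\bibitem{KR} N. V. Krylov, B. L. Rozovskii, Stochastic evolution equations,
J. Soviet Math. 16 (1981) 1233--1277.

\bibitem{Kun} H. Kunita, Stochastic Flows and Stochastic Differential
Equations, Cambridge University Press, 1990.

\bibitem{Lie} G. M. Lieberman, Second Order Parabolic Differential Equations,
World Scientific, 1996.

\bibitem{LS} P.-L. Lions, P. E. Souganidis, The asymptotics of stochastically
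perturbed reaction-diffusion equations and front propagation, C. R. Math.
Acad. Sci. Paris 358 (2020) 931--938.

\bibitem{RW} M. R\"oger, H. Weber, Tightness for a stochastic Allen--Cahn
equation, Stoch. Partial Differ. Equ. Anal. Comput. 1 (2013) 175--203.

\bibitem{Web} H. Weber, On the short time asymptotic of the stochastic
Allen--Cahn equation, Ann. Inst. Henri Poincar\'e Probab. Stat. 46 (2010)
965--975.

\bibitem{Yip} N. K. Yip, Stochastic motion by mean curvature, Arch. Ration.
Mech. Anal. 144 (1998) 313--355.

\end{thebibliography}

\end{document}
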